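\documentclass[a4paper]{article}
\usepackage{anysize}
\usepackage{amssymb,amsmath,amsthm}

\newcommand{\cc}{\mathcal}
\newcommand{\F}{\mathbb{F}}
\newcommand{\spn}[1]{\langle #1 \rangle}
\newcommand{\Cr}{\mathrm{Cr}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{defn}[theorem]{Definition}
\newtheorem{claim}[theorem]{Claim}
\newtheorem*{remark}{Remark}

\title{Linked decompositions and matroids over infinite fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Geelen, Gerards and Whittle used linked branch-decompositions to show that the matroids of bounded branch-width representable over a fixed finite field are well-quasi-ordered. Over infinite fields this is false. We show that it can fail for only four reasons: long lines, their duals, free spikes and free swirls. More precisely, for every field $\F$, the $\F$-representable matroids of bounded branch-width which omit one minor of each of these four kinds are all representable over a single finite field. In particular they are well-quasi-ordered, and they are characterised by finitely many excluded minors.
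\end{abstract}

\section{Introduction}
Given a matroid $M$ with ground set $E$ and rank function $r$, the \emph{connectivity} of $X \subseteq E$ is $\lambda(X) = r(X) + r(E \setminus X) - r(E)$. A \emph{branch-decomposition} of $M$ is a tree with all degrees $1$ or $3$ whose leaves are the elements of $E$. Each edge of the tree \emph{displays} two complementary subsets of $E$. The \emph{width} of the decomposition is the largest connectivity of a displayed set, and the \emph{branch-width} of $M$ is the least possible width. These definitions make sense for any symmetric submodular function $\lambda$.

\begin{defn}
A branch-decomposition is \emph{linked} if, for any two disjoint displayed sets $X$ and $Y$, the minimum of $\lambda(Z)$ over all $X \subseteq Z \subseteq E \setminus Y$ is attained by a displayed set.
\end{defn}

Linked decompositions were introduced by Robertson and Seymour \cite{RS90} in order to well-quasi-order the graphs of bounded tree-width, and Thomas \cite{T90} showed that they exist with optimal width. Geelen, Gerards and Whittle carried both results over to matroids.

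\begin{theorem}[\cite{GGW02}]\label{t:linked}
Every integer-valued symmetric submodular function of branch-width $k$ has a linked branch-decomposition of width $k$.
\end{theorem}

\begin{theorem}[\cite{GGW02}]\label{t:ggw}
For every finite field $\F$ and every $k$, the $\F$-representable matroids of branch-width at most $k$ are well-quasi-ordered by the minor relation.
\end{theorem}

Theorem \ref{t:linked} applies to all matroids, as does Erde's extension of Thomas' theorem to matroid tree-width \cite{E18}. However, the application for which these decompositions were designed does not. There are infinite antichains of real-representable matroids of branch-width at most three. Similarly, while a finite field has only finitely many excluded minors of any given branch-width \cite{GW02}, every real-representable matroid is a minor of an excluded minor for real-representability \cite{MNW09}. It is natural to ask which structures are responsible for this difference between finite and infinite fields.

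Two obvious candidates are the line $U_{2,n}$ and its dual $U_{n-2,n}$. There are two more.

\begin{defn}
Let $n \geq 4$. A \emph{spike} of rank $n$ is formed by taking $n$ lines through a point $p$, which form a circuit modulo $p$, and choosing two points other than $p$ on each line. A \emph{swirl} of rank $n$ is formed by taking a basis $b_1,\ldots,b_n=b_0$ and choosing two points other than $b_{t-1},b_t$ on each line $\spn{b_{t-1},b_t}$. A \emph{transversal} consists of one chosen point from each line. If all transversals are independent we obtain the \emph{free spike} $\Lambda_n$ and the \emph{free swirl} $\Delta_n$ respectively.
\end{defn}

Let us write $\cc{E}_n$ for the class of matroids with no minor isomorphic to $U_{2,n}$, $U_{n-2,n}$, $\Lambda_n$ or $\Delta_n$. This class is closed under duality, and $\cc{E}_n \subseteq \cc{E}_{n+1}$. Our main result is that within $\cc{E}_n$, for bounded branch-width, infinite fields give nothing new.

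\begin{theorem}\label{t:main}
For all $n$ and $k$ there is a $q$ with the following property. For every field $\F$ there is a field $\F_0$ with at most $q$ elements such that every $\F$-representable matroid in $\cc{E}_n$ of branch-width at most $k$ is $\F_0$-representable.
\end{theorem}

\begin{cor}\label{c:wqo}
Every infinite antichain of representable matroids of bounded branch-width contains as minors all lines, all duals of lines, all free spikes or all free swirls.
\end{cor}

Here the fields may vary from one matroid to the next. None of the four outcomes can be left out, even over the reals. We also obtain a form of Rota's conjecture for arbitrary fields.

\begin{cor}\label{c:rota}
Let $\F$ be a field and let $\cc{M}$ be a minor-closed class of $\F$-representable matroids in $\cc{E}_n$. If $\cc{M}$ has bounded branch-width, or omits the cycle matroid of some planar graph, then $\cc{M}$ is well-quasi-ordered and has only finitely many excluded minors.
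\end{cor}

Theorem \ref{t:main} will follow from a statement about a fixed representation.

\begin{theorem}\label{t:cross}
For all $n$ and $k$ there is an $N$ such that every representation, over any field, of a $3$-connected matroid in $\cc{E}_n$ of branch-width at most $k$ has at most $N$ distinct cross-ratios.
\end{theorem}

The same four families appear in the work of Geelen and Whittle \cite{GW13} on inequivalent representations, and Geelen \cite{G08} discusses many problems on classes omitting a uniform matroid. The well-quasi-ordering results we know of for bounded branch-width outside finite fields concern special classes, such as lattice path matroids \cite{JM}. Shortening a long linked sequence of separations is the method of \cite{GGW02,GW02,BG16}. In those papers the finiteness of the field bounds the information which can pass through a separation. Our task is to prove such a bound without it. Theorem \ref{t:ggw} is an ingredient of our corollaries and is not reproved here, and our proof gives no explicit value for $q$.

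Section \ref{s:back} sets up a matrix description of linked sequences of separations. Section \ref{s:chain} contains the main argument, which concerns infinite sequences. In Section \ref{s:cross} we deduce Theorem \ref{t:cross}, and in Section \ref{s:app} the remaining results.

\section{Background material}\label{s:back}
\subsection{Notation}
For matroid terminology we follow \cite{O11}. A \emph{represented matroid} $M$ is a finite family $E$ of vectors over a field $\F$. Its minors are again represented, with contraction given by passing to a quotient space. We write $\spn{X}$ for the span of $X$. The \emph{guts} of $A \subseteq E$ is the space $\Gamma(A) = \spn{A} \cap \spn{E \setminus A}$, which has dimension $\lambda(A)$. For disjoint $X$ and $Y$ we let $\kappa(X,Y)$ be the minimum of $\lambda(Z)$ over $X \subseteq Z \subseteq E \setminus Y$. We write $\Cr(M)$ for the set of cross-ratios of the $U_{2,4}$-minors of $M$, with the four points taken in every order. The dual representation has the same cross-ratios.

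We will need the following three results.

\begin{theorem}[Tutte \cite{T65}]\label{t:tutte}
For disjoint $X,Y \subseteq E$ there is a minor of $M$ on $X \cup Y$ in which $X$ has connectivity $\kappa(X,Y)$.
\end{theorem}

\begin{theorem}[Kung \cite{K93}]\label{t:kung}
A simple matroid of rank $\ell$ with no $U_{2,n}$-minor has at most $n^{\ell}$ elements.
\end{theorem}

\begin{theorem}[\cite{GRS95,BL}]\label{t:lift}
Let $M$ be represented over $\F$, and let $\F'$ be a field. Suppose that $\varphi : \Cr(M) \cup \{1,-1\} \to \F' \setminus \{0\}$ satisfies $\varphi(1)=1$ and $\varphi(-1)=-1$, and preserves all relations of the forms $\alpha + \beta = 1$, $\alpha\beta\gamma = 1$ and $\alpha\beta\gamma = -1$ between elements of its domain. Then the matroid $M$ is $\F'$-representable.
\end{theorem}

Theorem \ref{t:lift} is a consequence of the presentation of the foundation of a matroid by cross-ratios, due to Gelfand, Rybnikov and Stone and to Baker and Lorenzini: every defining relation is of one of these forms, is an equality of two cross-ratios, or is $1=-1$. See also \cite{PZ10}.

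\subsection{Blocks}
Let $\Gamma$ be a finite-dimensional vector space over $\F$.

\begin{defn}
A \emph{block} $\beta$ over $\Gamma$ consists of a matrix $Z$ with finite sets $I$ of rows and $J$ of columns, a \emph{covector} $w_i \in \Gamma^*$ for each $i \in I$, and a \emph{vector} $u_j \in \Gamma$ for each $j \in J$. Its \emph{points} and \emph{copoints} are its non-zero vectors and covectors, taken up to scalars.
\end{defn}

We write $M(\beta)$ for the matroid on $I \cup J$ represented by $[\,\mathrm{Id} \mid Z\,]$. Discarding a row contracts it, and discarding a column deletes it. The \emph{graph} of a matrix joins a row to a column if their entry is non-zero.

The \emph{concatenation} $\beta\beta'$ has the rows, columns, vectors, covectors and entries of both blocks. The entry between a column $j$ of $\beta$ and a row $i$ of $\beta'$ is $w_i(u_j)$, and the entry between a row of $\beta$ and a column of $\beta'$ is $0$. This operation is associative.

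It helps to picture $\beta$ in the space $V = \Gamma \oplus \F^I$. Row $i$ is the unit vector $e_i$, and column $j$ is $u_j + \sum_i Z_{ij}e_i$. Earlier blocks are attached along the image of the map $\iota(v) = v + \sum_i w_i(v)e_i$, and later ones along $\Gamma$. A set $Y \subseteq I \cup J$ acts on the subspaces $S$ of $\Gamma$ by $Y \cdot S = (\iota(S) + \spn{Y}) \cap \Gamma$, that is,
\begin{equation}\label{e:act}
Y \cdot S = \Big\{ v + \sum_{j \in Y \cap J} x_ju_j \,:\, v \in S, \ \ w_i(v) + \sum_{j \in Y \cap J} Z_{ij}x_j = 0 \text{ for all } i \in I \setminus Y \Big\}.
\end{equation}
The set $I$ acts as the identity, and in a concatenation the actions compose.

\subsection{Linkings}
Let us write $W : \Gamma \to \F^I$ and $U : \F^J \to \Gamma$ for the maps given by the covectors and the vectors, and put $Z^{\circ} = Z - WU$. Suppose that the square submatrix $Z_{I'J'}$ is non-singular. Then $L = (I \setminus I') \cup J'$ is a basis of a complement of $\Gamma$ in $V$. Let $\rho : V \to \Gamma$ be the projection along $\spn{L}$.

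\emph{Pivoting} on $Z_{I'J'}$ makes $L$ the new set of rows. A new column $e$ has the vector $\rho(e)$, and a new row $i$ has the covector $\tilde{w}_i$ which gives the $i$th coordinate of $\iota(v)$. The map $g = \rho\iota$ satisfies
\begin{equation}\label{e:hol}
g = 1 - U_{J'} Z_{I'J'}^{-1} W_{I'} \qquad \text{and} \qquad \det g = \det Z^{\circ}_{I'J'} / \det Z_{I'J'}.
\end{equation}
If we pivot on a single entry $z = Z_{ij}$, the vector of any other column $j'$ becomes $u_{j'} - z^{-1}Z_{ij'}u_j$, and symmetrically for rows.

Suppose $\beta$ is a factor of a longer concatenation. Then the pivot also changes the entry between an earlier column $j$ and a later row $i$ from $w_i(u_j)$ to $w_i(gu_j)$. If we go on to discard $\beta$ this is its only trace, and we say that $g$ has been \emph{inserted} at this place. For example:
\begin{itemize}
\item[$(*)$] Given columns with vectors $u_1,\ldots,u_r$ in one block and rows with covectors $w_1,\ldots,w_r$ in the next, with $(w_i(u_j))$ non-singular, we can insert the projection with kernel $\spn{u_1,\ldots,u_r}$ and image $\bigcap_i \ker w_i$.
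\end{itemize}

\begin{defn}
If $g$ is invertible we call $L$ a \emph{linking} of $\beta$, with \emph{holonomy} $g$. The \emph{relinked} block $\beta^L$ is the pivoted block with each $\tilde{w}_i$ replaced by $\tilde{w}_i g^{-1}$.
\end{defn}

So the pivot replaces $\beta$ by an inserted $g$ followed by $\beta^L$, and $Y \cdot S$ in $\beta$ equals $Y \cdot gS$ in $\beta^L$. The two blocks have the same linkings, and holonomies multiply. Given a set $P$ of points and a set $H$ of copoints, a \emph{word} in $P \cup H$ is a finite composition of the operations $S \mapsto S + \spn{u}$ with $u \in P$ and $S \mapsto S \cap \ker w$ with $w \in H$. The next proof uses the exchange digraph familiar from matroid intersection.

\begin{lemma}\label{l:factor}
For every set $Y$ of rows and columns of a block $\beta$ there is a linking $L$, with holonomy $g$, such that $Y$ acts as $g$ followed by a word in the points and copoints of $\beta^L$.
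\end{lemma}
\begin{proof}
Choose a linking $L$ with $|L \cap Y|$ maximal, pass to $\beta^L$, and discard the columns outside $Y$. Form a digraph with an arc $i \to j$ if $Z_{ij} \neq 0$ and an arc $j \to i$ if $Z^{\circ}_{ij} \neq 0$.

Suppose that a row $i_1 \notin Y$ lies on a directed cycle, and let $i_1 j_1 i_2 j_2 \ldots i_r j_r i_{r+1}$, with $i_{r+1} = i_1$, be a shortest one. Then $Z_{i_sj_t} = 0$ for $1 \leq s < t \leq r$, and $Z^{\circ}_{i_sj_t} = 0$ for $t+1 < s \leq r+1$. Hence both submatrices on this cycle are triangular with non-zero diagonal. By (\ref{e:hol}) they give a linking, and it has more elements in $Y$ than $L$, a contradiction.

Order the strong components so that no arc leads from an earlier to a later one. By the definition of the arcs, the block is the concatenation of its strong components in this order. Each of them is either a single row $i \notin Y$, which acts as $S \mapsto S \cap \ker w_i$, or is contained in $Y$, in which case it adds its vectors to $S$.
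\end{proof}

\begin{lemma}\label{l:one}
Suppose that a block over the one-dimensional space $\F$ has a linking whose holonomy is not $\pm 1$. Then by relinking and discarding we can obtain a block with one row and one column whose entry $z$, covector $w$ and vector $u$ are non-zero and satisfy $z \neq wu$.
\end{lemma}
\begin{proof}
Among the blocks we can obtain which have such a linking, take a smallest one. The linking then pivots on the whole of $Z$, which has size $m \times m$, say. If $m=1$ we are done, so suppose $m \geq 2$. No proper non-empty submatrix gives a linking. Indeed, the holonomy would then be a product of the holonomies of two smaller pivots, and one of these would differ from $\pm 1$.

In particular $Z_{ij} = 0$ or $Z^{\circ}_{ij} = 0$ for all $i,j$. Since $Z$ is non-singular, all $w_i$ and $u_j$ are non-zero, and we may scale them to be $1$. Then $Z$ is a $0/1$-matrix. A $2 \times 2$ permutation submatrix would give a linking with holonomy $-1$, so there is none, and the supports of the rows of $Z$ are nested. As they are distinct and non-empty, some row consists of ones. But then $Z^{\circ}$ has a zero row, contradicting (\ref{e:hol}).
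\end{proof}

\subsection{Caps}
A block \emph{splits} along $\Gamma = \Gamma' \oplus \Gamma''$ if its rows and columns can be divided into two parts with no non-zero entry between them, so that the first part has its vectors in $\Gamma'$ and its covectors vanishing on $\Gamma''$, and vice versa for the second. Concatenation and pivoting preserve this property, and the holonomies of such a block preserve $\Gamma'$ and $\Gamma''$.

A \emph{cap} is a block whose covectors span $\Gamma^*$ and whose vectors are zero. Caps always come last in a concatenation, and we regard $\beta\omega$ as a cap, for a cap $\omega$, by forgetting the vectors of $\beta$. If this cap splits along $\Gamma' \oplus \Gamma''$ then so do $\omega$ and $\beta$, since the vectors of $\beta$ can be read off from their entries in the rows of $\omega$.

Given a cap, choose a set $I_0$ of rows whose covectors form a basis of $\Gamma^*$. Extend the graph of the cap by joining every other row $i$ to the rows of $I_0$ that occur in the expansion of $w_i$. The splittings of the cap correspond to the unions of components of this graph. So there is a unique finest decomposition $\Gamma = \Gamma_1 \oplus \cdots \oplus \Gamma_c$ into non-zero summands along which the cap splits. We call it the \emph{decomposition} of the cap. It is not affected by pivoting.

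\begin{lemma}\label{l:cap}
By pivoting and discarding, every cap can be reduced to a cap with the same decomposition and at most $4\dim \Gamma$ rows and columns.
\end{lemma}
\begin{proof}
Start with $K = I_0$. Suppose that some two components of the extended graph restricted to $K$ are joined by a path, and let $v_1,\ldots,v_r$ be the interior of a shortest such path. If $r \geq 4$ then $v_2$ and $v_3$ have no neighbours in $K$, and in particular the row among them has covector $0$. Pivoting on $v_2v_3$ therefore changes nothing within $K$, and it makes $v_1$ adjacent to $v_4$. So we may assume that $r \leq 3$, and we add the path to $K$. After at most $\dim \Gamma$ such steps we discard everything outside $K$.
\end{proof}

If $A$ is a set in a represented matroid, then a basis of $E \setminus A$ turns $E \setminus A$ into a cap over $\Gamma(A)$, whose covectors are the coordinates. We write $c(A)$ for the number of summands in its decomposition, and $T(A)$ for the group of maps of $\Gamma(A)$ which are a non-zero scalar on each summand. Each member of $T(A)$ extends to a linear map of $\spn{E \setminus A}$ which rescales every element of $E \setminus A$.

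\begin{lemma}\label{l:blocks}
Let $A_0 \subseteq \cdots \subseteq A_m$ be sets in a represented matroid $M$, all of connectivity $\ell = \kappa(A_0, E \setminus A_m)$. Then the spaces $\Gamma(A_s)$ can be identified with one space $\Gamma$ so that $M$ is represented by $\beta_0\beta_1\cdots\beta_m\omega$, where $\beta_0$ is a block on $A_0$ whose vectors span $\Gamma$, $\beta_s$ is a block on $A_s \setminus A_{s-1}$, and $\omega$ is a cap on $E \setminus A_m$. Moreover $\spn{X} \cap \spn{E \setminus A_s} = X \cdot 0$ for all $X \subseteq A_s$.
\end{lemma}
\begin{proof}
Put $B_s = E \setminus A_s$. For $s \geq 1$, Theorem \ref{t:tutte} gives an independent set $C \subseteq A_s \setminus A_{s-1}$ such that in $M/C$ the spans of $A_{s-1}$ and $B_s$ meet in dimension $\ell$. This intersection lies in the image of $\Gamma(A_{s-1})$ and in the image of $\Gamma(A_s)$. So both spaces inject into $M/C$, with the same image, and in particular $\spn{C} \cap \spn{B_s} = 0$.

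Extend $C$ to a set $I_s \subseteq A_s \setminus A_{s-1}$ which is a basis of a complement of $\spn{B_s}$ in $\spn{B_{s-1}}$. Projection along $\spn{I_s}$ maps $\Gamma(A_{s-1})$ isomorphically onto $\Gamma(A_s)$, and we use it to identify them. Let $I_s$ be the rows of $\beta_s$. The projections of the other elements are its vectors, and the $I_s$-coordinates give its matrix and its covectors. For $\beta_0$ take any $I_0 \subseteq A_0$ which is a basis of a complement of $\spn{B_0}$ in $\spn{E}$, and for $\omega$ any basis of $B_m$. The concatenation is then the matrix of $M$ with respect to the union of these bases, and the last assertion follows from the definition of the action.
\end{proof}

\section{Infinite chains}\label{s:chain}
Throughout this section $n$ is fixed.

\begin{defn}
A \emph{chain} consists of a space $\Gamma = \Gamma_1 \oplus \cdots \oplus \Gamma_c$ over some field and a sequence $\beta_0,\beta_1,\ldots$ of blocks over $\Gamma$ such that:
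\begin{itemize}
\item the vectors of $\beta_0$ span $\Gamma$;
\item every $\beta_s$ with $s \geq 1$ splits along the given decomposition;
\item for every $m$ there is a cap $\omega$, whose decomposition is the given one, with $M(\beta_0\cdots\beta_m\omega) \in \cc{E}_n$.
\end{itemize}
\end{defn}

Let $T$ be the group of maps which are a non-zero scalar on each summand. Let $\cc{S}_m$ be the set of subspaces $Y \cdot 0$, where $Y$ is a set of rows and columns of $\beta_0\cdots\beta_m$. These sets are finite and increase with $m$, and we write $\cc{S}$ for their union.

\begin{theorem}\label{t:chain}
In every chain, $\cc{S}$ meets only finitely many orbits of $T$.
\end{theorem}
\begin{proof}
Take a counterexample with $\ell = \dim \Gamma$ minimal. An \emph{interval} is a block $\beta_s\cdots\beta_t$ with $1 \leq s \leq t$. The holonomies of intervals preserve the summands, and so commute with $T$. Also, $T$ fixes every point and copoint of an interval.

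Two operations turn our chain into another counterexample. Firstly, we may merge consecutive blocks, and in particular absorb finitely many into $\beta_0$. Secondly, we may relink each $\beta_s$ with $s \geq 1$, say with holonomy $g_s$. To remove the inserted maps we put $h_s = g_s\cdots g_1$, and replace each vector $u$ and covector $w$ of the $s$th relinked block by $h_s^{-1}u$ and $wh_s$. The caps are adjusted in the same way, and $\cc{S}_s$ becomes $h_s^{-1}\cc{S}_s$.

In any chain the blocks $\beta_s$ with $s \geq 1$ have at most $n^{\ell}$ points in total. Indeed, if we keep only their columns and the rows of a cap, these points form a restriction of a minor, and Theorem \ref{t:kung} applies. Dually, keeping only their rows and the columns of $\beta_0$, they have at most $n^{\ell}$ copoints.

\begin{claim}\label{c:sat}
We may assume that there are finite sets $P$ and $H$ such that every $\beta_s$ with $s \geq 1$ has point set $P$ and copoint set $H$. Furthermore, for every linking of an interval, the holonomy permutes $P$ and $H$, and the relinked block has its points in $P$ and its copoints in $H$.
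\end{claim}
\begin{proof}[Proof of Claim]
Call a point or copoint \emph{recurrent} if it occurs in infinitely many blocks. Among the chains obtainable by our two operations, choose one whose sets $P$ and $H$ of recurrent points and copoints have $|P| + |H|$ maximal. After merging, the first statement holds.

Suppose that infinitely many disjoint intervals have a linking violating the second statement. We may assume that there is a further block between any two of them. Relink them all, and let $h_t$ be the product of the first $t$ holonomies. The block following the $t$th interval now has points $h_t^{-1}P$ and copoints $Hh_t$. For large $t$ these are all recurrent in the new chain, so by maximality they are exactly its recurrent points and copoints. Hence $h_t^{-1}P$ and $Hh_t$ are eventually constant, and they eventually contain the points and copoints of the $t$th interval. So for large $t$ its linking was not a violation after all.

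Therefore there are no violations beyond some block, and we absorb the earlier blocks into $\beta_0$.
\end{proof}

Let $K$ be the intersection of the kernels of the copoints in $H$. Let $\cc{G}_m$ be the set of holonomies of intervals lying after $\beta_m$. By (\ref{e:hol}), each such holonomy $g$ fixes $K$ pointwise, and $g-1$ maps into $\spn{P}$.

Apply $(*)$ to a maximal non-singular submatrix of $(w(u))_{w \in H, u \in P}$. We obtain a projection $\pi$, which can be inserted using any two consecutive blocks after $\beta_0$. It fixes $K$ pointwise, $1-\pi$ maps into $\spn{P}$, and by maximality $\pi\spn{P} \subseteq K$.

\begin{claim}\label{c:spike}
For some $m$ the set $\{\pi g \pi : g \in \cc{G}_m\}$ is finite.
\end{claim}
\begin{proof}[Proof of Claim]
If not, we can choose $\ell^2(n+1)$ disjoint intervals, each giving more than $2^{n\ell^2}$ maps $\pi g\pi$, with room to insert $\pi$ before and after each of them. Take a cap beyond all of these. There is a basis of $\Gamma$ among the vectors of $\beta_0$, and one of $\Gamma^*$ among the covectors of the cap. So there are a vector $x$ of $\beta_0$ and a covector $y$ of the cap such that $y(\pi g\pi x)$ takes more than $2^n$ values in each of some $n+1$ of our intervals.

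Keep only these intervals, the column of $x$ and the row of $y$, and insert the copies of $\pi$. As $\pi\spn{P} \subseteq K$, all entries between different intervals vanish. So we have a block-diagonal matrix bordered by one row and one column. A linking of one interval adds $y(\pi(g-1)\pi x)$ to the corner entry, and does not affect the other intervals.

Every pivot is a composition of pivots on single entries. So in each of the first $n$ intervals we can, after some pivots, find a non-zero entry whose two border entries are also non-zero, and we keep only its row and column. After scaling we have a diagonal matrix with entries $z_1,\ldots,z_n$, bordered by ones. We use the last interval, before discarding it, to make the corner entry $\gamma$ different from all subset sums of $z_1^{-1},\ldots,z_n^{-1}$.

The elements of this minor are the unit vectors $e_0,\ldots,e_n$, the vectors $z_te_t + e_0$, and $v = \gamma e_0 + e_1 + \cdots + e_n$. Contracting $v$ and deleting $e_0$ gives a spike. The transversal using $z_te_t+e_0$ exactly for $t \in X$ is dependent only if $\gamma = \sum_{t \in X} z_t^{-1}$. So the spike is $\Lambda_n$, a contradiction.
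\end{proof}

Consider the bipartite graph on $P \cup H$ in which $u$ is adjacent to $w$ if $w(u) \neq 0$. Let $\cc{G}^0_m$ consist of those $g \in \cc{G}_m$ which fix every member of $P \cup H$ up to a scalar. For such a $g$ the scalar is constant on each component $C$ of this graph, and we denote it by $\chi_C(g)$. We call $C$ \emph{wild} if $\chi_C$ takes infinitely many values on $\cc{G}^0_m$ for every $m$. Let $\Gamma_C$ be the span of the points in $C$, and $\Gamma^C$ the common kernel of its copoints.

\begin{claim}\label{c:split}
If $C$ is wild then $\Gamma = \Gamma_C \oplus \Gamma^C$, and every interval splits along this sum.
\end{claim}
\begin{proof}[Proof of Claim]
Choose $g$ with $\chi_C(g) \neq 1$. A vector in $\Gamma_C \cap \Gamma^C$ lies in $K$, so $g$ both fixes it and multiplies it by $\chi_C(g)$. Hence it is zero. Dually, no non-zero combination of the copoints in $C$ vanishes on $\Gamma_C$. This proves the first statement. Note that the points outside $C$ lie in $\Gamma^C$, and the copoints outside $C$ vanish on $\Gamma_C$.

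Call a row or column \emph{null} if its covector or vector is zero. Otherwise call it \emph{inner} or \emph{outer}, according as its copoint or point is in $C$ or not. If an interval does not split, then its graph has a path from an inner to an outer element. Take a shortest such path over all relinkings of the interval. It is induced and its interior is null. A pivot on two adjacent interior elements would be a linking, would change no vector or covector, and would shorten the path. So there is at most one interior element.

If the path consists of a column $j$, a null row $i$ and a column $j'$, then pivoting on $Z_{ij}$ has holonomy $1$ and gives $j'$ a vector lying in neither $\Gamma_C$ nor $\Gamma^C$. This contradicts Claim \ref{c:sat}, and the case of a null column is symmetric.

Otherwise the path is a single entry $z = Z_{ij}$. Then $w_i(u_j) = 0$, so $g = 1 - z^{-1}u_jw_i$ is a holonomy. If $i$ is inner, choose a point $u \in C$ with $w_i(u) \neq 0$. Then $gu$ lies in neither summand, and so not in $P$. If $j$ is inner we find in the same way a copoint $w \in C$ with $wg \notin H$. Both contradict Claim \ref{c:sat}.
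\end{proof}

Let $D$ be the group generated by the maps which, for some wild $C$, are a non-zero scalar on $\Gamma_C$ and the identity on $\Gamma^C$. It commutes with $T$, and by Claim \ref{c:split} with all holonomies.

\begin{claim}\label{c:finite}
For some $m$ the set $\cc{G}_m$ meets only finitely many cosets of $D$.
\end{claim}
\begin{proof}[Proof of Claim]
Choose $m$ so that Claim \ref{c:spike} holds and $\chi_C(\cc{G}^0_m)$ is finite whenever $C$ is not wild. We may also assume that $\cc{G}_{m'}$ induces the same set of permutations of $P \cup H$ for all $m' \geq m$. This set is then closed under composition, and so is a group.

If $C$ is wild then $\pi\Gamma_C \subseteq \Gamma_C \cap K = 0$, because the matrix defining $\pi$ is block-diagonal with respect to the components. So $\pi d = \pi$ for all $d \in D$. Suppose that $g,g' \in \cc{G}^0_m$ satisfy $\pi g\pi = \pi g'\pi$, and $\chi_C(g) = \chi_C(g')$ for all $C$ which are not wild. Choose $d \in D$ so that $dg$ and $g'$ have the same scalar on every component. Then $dg-g'$ vanishes on $\spn{P}$ and maps into $K$, and so
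\[
dg - g' = \pi(dg-g')\pi = \pi g\pi - \pi g'\pi = 0.
\]
Hence $\cc{G}^0_m$ meets finitely many cosets of $D$.

Finally, choose $m'$ such that $\beta_{m+1}\cdots\beta_{m'}$ realises every permutation in our group. Every $g \in \cc{G}_{m'}$ can be multiplied by one of the finitely many holonomies of this interval to give an element of $\cc{G}^0_m$. So the claim holds for $m'$.
\end{proof}

The group $D$ may be infinite, but it has no effect on the orbits that we are counting.

\begin{claim}\label{c:swirl}
If $S \in \cc{S}$ and $d \in D$, then $dS$ lies in the $T$-orbit of $S$.
\end{claim}
\begin{proof}[Proof of Claim]
We may assume that $d$ is a scalar $\delta$ on $\Gamma_C$ and the identity on $\Gamma^C$, for one wild $C$. Let $\phi_0$ be the projection onto $\Gamma^C$ along $\Gamma_C$. The points and copoints of $C$ contain bases of $\Gamma_C$ and of its dual. Apply $(*)$ to a non-singular submatrix, of order $\dim \Gamma_C - 1$, of the pairing between these bases. This allows us to insert a map
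\[
\phi(v) = \phi_0(v) + y(v)x,
\]
where $x \in \Gamma_C$, the covector $y$ vanishes on $\Gamma^C$, and $y(x) = 1$.

We build a minor in three parts. Let $S \in \cc{S}_m$. The first part $\alpha$ is $\beta_0\cdots\beta_m$, followed by the columns of $\beta_{m+1}$ and then the rows of $\beta_{m+2}$. Note that $S = Y \cdot 0$ for some set $Y$ in $\alpha$.

For the middle part take $n+1$ later intervals, with $\phi$ inserted before and after each. Using Claim \ref{c:split}, keep only the part of each interval belonging to $\Gamma_C$. Between the copies of $\phi$ it behaves as a block over $\F$, with vectors $y(u_j)$ and covectors $w_i(x)$, whose holonomies include the values of $\chi_C$ on that interval. Since $C$ is wild, we can choose the first $n$ intervals so that Lemma \ref{l:one} applies to them, and the last so that it has more than $2^n$ holonomies. So we can reduce the middle part to a concatenation $\mu$ of $n$ blocks as in Lemma \ref{l:one}, followed by an inserted scalar $\sigma \neq 0$ for which we have more than $2^n$ choices.

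The last part $\omega'$ consists of the columns of a later block, the rows of the next, and a cap $\omega$.

Now form an auxiliary matrix $\Phi$ from $\alpha\omega'$ by inserting $\phi_0$ between the two parts and adding a row $a$ and a column $b$. The row $a$ has entry $y(u_j)$ in each column $j$ of $\alpha$, the column $b$ has entry $w_i(x)$ in each row $i$ of $\omega'$, and their other entries are zero. Comparing entries, we see that our minor is obtained by gluing the space of $\Phi$ to the space $V$ of $\mu$. The element $a$ is identified with $\iota(1)$, the vector $\sigma b$ is identified with $1 \in \F \subseteq V$, and then $a$ and $b$ are deleted.

Suppose that $a$ and $b$ lie in the same component of the graph of $\Phi$. Then some circuit of its matroid contains both. Contract the other elements of this circuit, so that $a = \gamma b$ with $\gamma \neq 0$, and delete the rest of $\Phi$. By Lemma \ref{l:one}, $V$ has a basis $b_0 = \iota(1), b_1, \ldots, b_n = 1$ such that the $t$th block of $\mu$ consists of two distinct points of the line $\spn{b_{t-1},b_t}$, other than $b_{t-1}$ and $b_t$. We have just imposed the relation $b_0 = \gamma\sigma^{-1}b_n$, and so we have a swirl. A transversal, with elements $b_{t-1} - c_tb_t$, is dependent only if $c_1\cdots c_n = \gamma\sigma^{-1}$. As $\gamma$ does not depend on $\sigma$, some choice of $\sigma$ gives $\Delta_n$, a contradiction.

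Hence the component $R$ containing $a$ does not contain $b$. Consider the columns of $\beta_{m+1}$ and the rows of $\beta_{m+2}$ which belong to $C$. They form a connected subgraph, which is adjacent to $a$ and to every column of $\alpha$ with vector outside $\Gamma^C$. So all such columns lie in $R$. Symmetrically, every row of $\omega$ whose covector does not vanish on $\Gamma_C$ lies in the component of $b$.

Let $\Gamma'$ and $\Gamma''$ be spanned by the vectors $\phi_0(u_j)$ for the columns $j$ of $\alpha$ inside and outside $R$ respectively. Then $\Gamma' + \Gamma'' = \Gamma^C$. The rows of $\omega$ in $R$ vanish on $\Gamma_C + \Gamma''$, and the others vanish on $\Gamma'$. As their covectors span $\Gamma^*$, we have $\Gamma = \Gamma_C \oplus \Gamma' \oplus \Gamma''$, and $\omega$ splits along $\Gamma' \oplus (\Gamma_C \oplus \Gamma'')$. So the map $t$ which is $\delta$ on $\Gamma'$ and the identity on $\Gamma_C \oplus \Gamma''$ lies in $T$.

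The columns of $\alpha$ in $R$ have their vectors in $\Gamma_C \oplus \Gamma'$, and the others have theirs in $\Gamma''$. By (\ref{e:act}), $S$ is the sum of its intersections with these two spaces. Hence $tdS = S$.
\end{proof}

After absorbing more blocks into $\beta_0$, we may assume that Claim \ref{c:finite} holds with $m=0$. Let $\cc{W}$ be the set of images of members of $\cc{S}_0$ under words in $P \cup H$. Using one block for each letter, we see that $\cc{W} \subseteq \cc{S}$. Conversely, by Lemma \ref{l:factor} and Claim \ref{c:sat}, every member of $\cc{S}$ arises from a member of $\cc{S}_0$ by applying a holonomy $g$ and then a word. Since $g$ permutes $P$ and $H$, we can instead apply another word first and $g$ last. So $\cc{S} \subseteq \cc{G}_0\cc{W}$, and by Claims \ref{c:finite} and \ref{c:swirl} the set $\cc{W}$ meets infinitely many $T$-orbits.

There are finitely many letters, and they commute with $T$. By K\"onig's lemma there is a sequence $S_0,S_1,\ldots$ of subspaces in distinct orbits, with $S_0 \in \cc{S}_0$, in which each term is obtained from the previous one by a single letter. Every step changes the dimension, so some copoint $w$ is used infinitely often. Between two uses of $w$ the subspace must leave $\ker w$, so there is a point $p \in P$ with $w(p) \neq 0$. Let $\tau$ be the projection onto $\hat{\Gamma} = \ker w$ along $p$. Both $p$ and $w$ belong to one summand of $\Gamma$, so $\tau$ preserves the summands.

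We now construct a chain over $\hat{\Gamma}$, whose summands are the non-zero spaces $\Gamma_r \cap \hat{\Gamma}$. Regard each letter as a block with a single row or column. Cut the sequence consisting of $\beta_0$ and then our letters after each use of $w$, and concatenate each piece. In the resulting blocks $\hat{\beta}_0,\hat{\beta}_1,\ldots$ keep the matrices, restrict the covectors to $\hat{\Gamma}$, and apply $\tau$ to the vectors. The first two conditions for a chain clearly hold.

By $(*)$, the matrix of $\hat{\beta}_0\cdots\hat{\beta}_m$ arises from the original chain by keeping one element for each letter and inserting $\tau$ after each piece. Follow this by a column with vector $p$ and then a cap $\omega$ of the original chain. These last two form a cap $\hat{\omega}$ over $\hat{\Gamma}$, and $M(\hat{\beta}_0\cdots\hat{\beta}_m\hat{\omega}) \in \cc{E}_n$. The cap $\hat{\omega}$ splits along our summands. Conversely, suppose it splits along $\hat{\Gamma}' \oplus \hat{\Gamma}''$, with the column of $p$ in the first part. Then $\omega$ splits along $(\hat{\Gamma}' + \spn{p}) \oplus \hat{\Gamma}''$, so $\hat{\Gamma}'$ and $\hat{\Gamma}''$ are sums of our summands. So $\hat{\omega}$ has the required decomposition.

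Finally, each piece ends by intersecting with $\ker w$, where $\tau$ is the identity. So by (\ref{e:act}) the new chain produces every $S_i$ which directly follows a use of $w$. These lie in infinitely many orbits, contradicting the minimality of $\ell$.
\end{proof}

\section{Cross-ratios}\label{s:cross}
We first return to finite matroids. This is where linked decompositions are used.

\begin{theorem}\label{t:rooted}
For all $n$ and $k$ there is an $N$ with the following property. If $M \in \cc{E}_n$ is a represented matroid of branch-width at most $k$ and $B$ is a circuit with $|B| \leq 2k$, then there are at most $N$ subspaces of the form $\spn{X} \cap \spn{B}$ with $X \subseteq E \setminus B$.
\end{theorem}
\begin{proof}
Suppose not, and for each $N$ choose a counterexample $M_N$ with as few elements as possible. Then $|E(M_N)| \to \infty$. For a set $A$, let $\nu(A)$ be the number of $T(A)$-orbits containing a subspace $\spn{X} \cap \spn{E \setminus A}$ with $X \subseteq A$.

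Suppose that $A_0 \subsetneq \cdots \subsetneq A_m \subseteq E \setminus B$ are as in Lemma \ref{l:blocks}, and that all $c(A_s)$ are equal. The cap on $E \setminus A_s$ is $\beta_{s+1}\cdots\beta_m\omega$. Its decomposition is refined by that of $\omega$, and so the two coincide. Hence the groups $T(A_s)$ are all the same group $T$, and $\beta_1,\ldots,\beta_m$ split along this decomposition.

\begin{claim}\label{c:grow}
In $M_N$ we have $\nu(A_0) < \nu(A_1) < \cdots < \nu(A_m)$.
\end{claim}
\begin{proof}[Proof of Claim]
The sequence is non-decreasing. Suppose that $\nu(A_{s-1}) = \nu(A_s)$, and let $M'$ be the minor obtained by discarding $\beta_s$. It has the same restriction to $E \setminus A_s$ as $M_N$. Given $X_1 \subseteq A_s$ and $X_2 \subseteq E \setminus (A_s \cup B)$, we have
\[
\spn{X_1 \cup X_2} \cap \spn{B} = \big( X_1 \cdot 0 + \spn{X_2} \big) \cap \spn{B}.
\]
By assumption $X_1 \cdot 0 = t(X_0 \cdot 0)$ for some $X_0 \subseteq A_{s-1}$ and $t \in T$. Extend $t$ to a map rescaling each element of $E \setminus A_s$. It preserves $\spn{X_2}$, and it is a scalar on $\spn{B}$ because $B$ is a circuit. So the displayed subspace is also produced by $X_0 \cup X_2$ in $M'$, and $M'$ is a smaller counterexample.
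\end{proof}

If we merge $B$ into a single element, the connectivity function of $M_N$ has branch-width at most $3k$. Take a linked branch-decomposition as in Theorem \ref{t:linked}, and a longest path from the leaf $B$. Read from its far end, this path displays sets $A^0 \subsetneq A^1 \subsetneq \cdots \subsetneq A^{h} = E \setminus B$ with $|A^j| \leq 2^j$. The length $h$ tends to infinity with $N$.

Fix a non-principal ultrafilter on the indices $N$. For each $j$ the pair $(\lambda(A^j),c(A^j))$ takes one value $(\ell_j,c_j)$ for almost all $N$. Let $\ell = \liminf \ell_j$. Choose $j_0 < j_1 < \cdots$ such that $\ell_j \geq \ell$ for all $j \geq j_0$, and all the pairs $(\ell_{j_s},c_{j_s})$ equal $(\ell,c)$ for some $c$. Let $m(N)$ be the largest $m$ for which $M_N$ has these values for all $j \leq j_m$. For each $m$ we have $m(N) \geq m$ for almost all $N$.

As the decomposition is linked, Lemma \ref{l:blocks} applies to the sets $A^{j_0},\ldots,A^{j_{m(N)}}$ of $M_N$. Reduce the resulting cap by Lemma \ref{l:cap}, and choose a basis of $\Gamma$ adapted to its decomposition. The size of the cap is now at most $4\ell$, and the size of $\beta_s$ is at most $2^{j_s}$. So each of them has the same shape for almost all $N$, and their entries define blocks $\beta_0,\beta_1,\ldots$ and a cap $\omega$ over the ultraproduct of the fields.

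For each $m$, the following are determined by first-order statements about finitely many entries: the spanning and splitting conditions, the decomposition of $\omega$, the matroid $M(\beta_0\cdots\beta_m\omega)$, and the number of $T$-orbits meeting $\cc{S}_m$. By {\L}o\'s's theorem we have a chain, and by Claim \ref{c:grow} this number increases strictly with $m$. This contradicts Theorem \ref{t:chain}.
\end{proof}

It remains to show that in a $3$-connected matroid every cross-ratio can be seen from one fixed line. This is in the spirit of Seymour's theorem \cite{S81} that any two elements of a $3$-connected non-binary matroid lie in a $U_{2,4}$-minor, but we have to keep track of the value of the cross-ratio.

\begin{lemma}\label{l:visible}
Let $M$ be a $3$-connected represented matroid with at least four elements, and let $a,b$ be distinct elements. Let $\Pi$ be the set of points of the form $\spn{X} \cap \spn{a,b}$ with $X \subseteq E$. Then every $\alpha \in \Cr(M)$ is a cross-ratio of four points of $\Pi$, or a product of two such cross-ratios.
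\end{lemma}
\begin{proof}
Let $\alpha$ be a cross-ratio of the minor $M/C \backslash D$, with ground set $Q$. Add to $M$ a set $R$ of two new elements, parallel to $a$ and $b$. Call a set \emph{heavy} if it avoids $R$ and contains at least three elements of $Q$. Every heavy set $X$ has $\lambda(X) \geq 2$. This is clear if $a,b \in X$, and otherwise it follows from $3$-connectivity applied to $X \setminus \{a,b\}$.

Contract elements of $C$ and delete elements of $D$ for as long as possible, subject to every heavy set having connectivity at least $2$. We work in the resulting minor $M'$, and write $C'$ for what remains of $C$. The set $R$ is still independent, and every point of $\spn{R}$ of the form $\spn{X} \cap \spn{R}$, with $X$ avoiding $R$, belongs to $\Pi$. The complement of $R$ is heavy and has connectivity $2$. Let $X$ be a minimal heavy set with $\lambda(X) = 2$.

We claim that $X \subseteq Q$. Suppose that $e \in X \setminus Q$, and let $M''$ be obtained by contracting or deleting $e$ as prescribed. Then $M''$ has a heavy set $Y$ with $\lambda_{M''}(Y) \leq 1$. If $X \cap Y$ is not heavy then it contains exactly two elements of $Q$, and so has connectivity at least $2$ in $M''$. In that case submodularity allows us to replace $Y$ by $Y \cup (X \setminus \{e\})$. So we may assume that $X \cap Y$ is heavy. In $M'$ we have $\lambda(Y) \leq 2$ and $\lambda(X \cup Y) \geq 2$, and hence $\lambda(X \cap Y) \leq 2$. As $e \notin Y$, this contradicts the minimality of $X$.

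Let $\Gamma$ be the line $\Gamma(X)$. Call a point of $\Gamma$ \emph{near} if it equals $\spn{X'} \cap \Gamma$ for some $X' \subseteq X$.

\begin{claim}\label{c:transport}
Let $x = \spn{Y} \cap \Gamma$ be a point, where $Y$ avoids $X \cup R$. Then some linear isomorphism $\theta : \Gamma \to \spn{R}$ maps $x$ and all near points into $\Pi$.
\end{claim}
\begin{proof}[Proof of Claim]
Since $\kappa(R,X) = 2$, Lemma \ref{l:blocks} gives a representation $\beta_0\beta_1\omega$ with $\beta_0$ on $R$ and $\omega$ on $X$, in which $x = Y \cdot 0$. Apply Lemma \ref{l:factor} to $Y$ and $\beta_1$, obtaining a linking $L$. As $\Gamma$ is two-dimensional, $x$ is either $\spn{u_j}$ for a column $j$ or $\ker w_i$ for a row $i$ of $\beta_1^L$. Projection along $\spn{L}$ maps $\spn{R}$ isomorphically onto $\Gamma$, and we let $\theta$ be its inverse. Then $\theta$ maps $\spn{X'} \cap \Gamma$, $\spn{u_j}$ and $\ker w_i$ to the intersections of $\spn{R}$ with $\spn{X' \cup L}$, $\spn{L \cup \{j\}}$ and $\spn{X \cup L \setminus \{i\}}$ respectively.
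\end{proof}

So it suffices to express $\alpha$ in terms of the near points and one such point $x$. Let $Q = \{q_1,q_2,q_3,q_4\}$, where $q_1,q_2,q_3 \in X$.

If $|X| = 3$ and $r(X) = 2$, then $q_1,q_2,q_3$ are near points. Together with $x = \spn{C' \cup \{q_4\}} \cap \Gamma$ they have cross-ratio $\alpha$, in some order.

Otherwise $X$ spans a plane. Indeed, if $X = Q$ then by minimality every triple in $Q$ has connectivity $3$. Together with $\lambda(Q) = 2$ this implies that $r(Q) = 3$, that no three elements of $Q$ are collinear, and that none lies on $\Gamma$. In both remaining cases $x = \spn{C'} \cap \Gamma$ is a point, and our $U_{2,4}$-minor arises by projecting this plane from $x$. If $|X| = 3$, then $q_4$ projects to the image of $\Gamma$, and so again no element of $X$ lies on $\Gamma$.

Choose affine coordinates on the plane in which $\Gamma$ is the line at infinity and $x$ is the vertical direction. Let $t_i$ be the first coordinate of $q_i \in X$, and let $s_{ij}$ be the slope of the line $q_iq_j$. These slopes are near points, $x$ is the slope $\infty$, and for distinct $q_i,q_j,q_h \in X$ we have
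\[
\frac{t_i - t_j}{t_i - t_h} = \frac{s_{jh} - s_{ih}}{s_{jh} - s_{ij}}.
\]
The right-hand side is a cross-ratio of $s_{ij},s_{ih},s_{jh},x$. If $|X| = 3$ then $\alpha$ is a cross-ratio of $t_1,t_2,t_3,\infty$, and so of $s_{12},s_{13},s_{23},x$. If $X = Q$ then, after renumbering, $\alpha = \frac{t_1-t_2}{t_1-t_3} \cdot \frac{t_4-t_3}{t_4-t_2}$ is a product of two such expressions.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:cross}]
We may assume that $k \geq 1$ and that $M$ has at least four elements. There is a set $X$ with $\lambda(X) < |X| \leq 2k$. If $|E| \leq k+1$ take $X = E$, and otherwise take a minimal displayed set with more than $k$ elements. Since $\lambda(X) = r(X) + r^*(X) - |X|$, this set contains a circuit or a cocircuit. By duality we may assume that it contains a circuit $B$. Choose distinct $a,b \in B$.

For every $Y \subseteq E$ we have $\spn{Y} \cap \spn{B} = (\spn{Y \setminus B} \cap \spn{B}) + \spn{Y \cap B}$. So, with $N$ as in Theorem \ref{t:rooted}, the set $\Pi$ of Lemma \ref{l:visible} has at most $4^kN$ points. Hence $|\Cr(M)| \leq (4^kN)^4 + (4^kN)^8$.
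\end{proof}

\section{Applications}\label{s:app}
\subsection{Finite fields}
\begin{proof}[Proof of Theorem \ref{t:main}]
Let $M \in \cc{E}_n$ be a $3$-connected matroid of branch-width at most $k$, represented over $\F$. Let $R_M$ be the commutative ring with a generator $t_{\alpha}$ for each $\alpha \in \Cr(M) \cup \{1,-1\}$, subject to $t_1 = 1$, $t_{-1} = -1$ and the relations listed in Theorem \ref{t:lift}. The generators are units, as $\Cr(M)$ is closed under inverses. So $M$ is representable over every field to which $R_M$ has a homomorphism. By Theorem \ref{t:cross}, there are only finitely many such rings up to isomorphism, even when $\F$ is allowed to vary.

Given $\F$, let $R$ be the tensor product over $\mathbb{Z}$ of those rings in this finite list which have a homomorphism to $\F$. Then $R$ maps to $\F$, and so is non-zero. It is finitely generated, so its quotient by a maximal ideal is a finite field $\F_0$. There are finitely many possibilities for $R$, which bounds $|\F_0|$ in terms of $n$ and $k$.

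All the $3$-connected $\F$-representable matroids under consideration are $\F_0$-representable. Every matroid is built from its $3$-connected minors by direct sums and $2$-sums, and these operations preserve $\F_0$-representability \cite{O11}.
\end{proof}

\subsection{Well-quasi-ordering and excluded minors}
\begin{proof}[Proof of Corollary \ref{c:wqo}]
If none of the four outcomes holds, then the antichain lies in some $\cc{E}_n$. By Theorem \ref{t:main}, infinitely many of its members are representable over the same finite field. This contradicts Theorem \ref{t:ggw}.
\end{proof}

For Corollary \ref{c:rota} we use two further results. Geelen, Gerards and Whittle \cite{GGW07} proved that for every $n$ and every planar graph $G$, the matroids with no $U_{2,n}$-, $U_{n-2,n}$- or $M(G)$-minor have bounded branch-width. Geelen and Whittle \cite{GW02} proved that for every finite field $\F_0$ and every $k$, only finitely many excluded minors for $\F_0$-representability have branch-width at most $k$.

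\begin{proof}[Proof of Corollary \ref{c:rota}]
In either case $\cc{M}$ has branch-width at most $k$, for some $k$. By Theorem \ref{t:main} its members are representable over one finite field $\F_0$, and so it is well-quasi-ordered by Theorem \ref{t:ggw}.

The excluded minors for $\cc{M}$ form an antichain of branch-width at most $k+1$. By Theorem \ref{t:ggw} only finitely many of them are $\F_0$-representable. The others are excluded minors for $\F_0$-representability, and so they too are finite in number.
\end{proof}

In particular, for every field $\F$, only finitely many excluded minors for $\F$-representability lie in $\cc{E}_n$ and have branch-width at most $k$. Indeed, each of them is an excluded minor for the class of $\F$-representable matroids with these two properties.

\begin{remark}
The following standard examples show that all four outcomes of Corollary \ref{c:wqo} are needed. Take the vertices of a convex $m$-gon in the real plane, together with a generic point on each side. These matroids form an antichain, since their three-point lines form a single cycle of length $m$. They have rank three, so only the first outcome applies to them, and only the second applies to their duals.

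Next take the spikes, or the swirls, which have exactly two dependent transversals, complementary to one another. They are real-representable, by choosing the parameters in Claim \ref{c:spike} or \ref{c:swirl} generically subject to these two dependencies. Each family is an antichain, since passing to a smaller spike or swirl destroys one of the two transversals. Neither family has arbitrarily long lines or duals of lines as minors. A count of four-element circuits shows that spikes have no large free swirl as a minor, and swirls no large free spike.
\end{remark}

We do not know whether the bound on the branch-width is needed in Theorems \ref{t:main} and \ref{t:cross}. It enters only through Theorem \ref{t:rooted} and the choice of a small circuit. If it could be removed, then the well-quasi-ordering theorem for finite fields announced in \cite{GGW14} would extend to all representable matroids in $\cc{E}_n$.

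\end{document}
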